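\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\gen}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title[Tagged particle out of equilibrium]{Invariant measures and nonequilibrium motion of the tagged particle in exclusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
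\keywords{asymmetric exclusion process; tagged particle; invariant measures; law of large numbers; long jumps}

\begin{document}

\begin{abstract}
For every irreducible jump law on $\Z^d$ with a logarithmic moment, apart from the one-dimensional nearest neighbor ones, we show that the invariant measures of the exclusion process seen from a tagged particle are the mixtures of Bernoulli measures. In dimensions $d\ge2$ we prove a law of large numbers for one prescribed particle of the asymmetric process started out of equilibrium. It remains valid after shocks and allows long jumps.
\end{abstract}

\maketitle

\section{Introduction}

The tagged particle in the exclusion process has been studied since Spitzer \cite{spitzer}, mostly when the other particles start from a Bernoulli measure. In that setting the law of large numbers is due to Saada \cite{saada}. Fluctuations were identified by Arratia \cite{arratia} and Kipnis \cite{kipnis} for nearest neighbor jumps on $\Z$, by Kipnis and Varadhan \cite{kv} and Varadhan \cite{varadhan} for the other symmetric and mean zero jump laws of finite range, and by Sethuraman, Varadhan and Yau \cite{svy} for jumps with a drift in $d\ge3$. Zhao \cite{zhao} obtained laws of large numbers and invariance principles for asymmetric long jumps, and left the nonequilibrium problem open. These results use the fact that the environment seen from the particle is stationary, with a known law.

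Much less is known away from equilibrium. Ferrari \cite{ferrari} found all invariant measures of the environment process in the asymmetric nearest neighbor case on $\Z$. For other jump laws he found those which come from translation invariant states. Rezakhanlou \cite{rez94} derived the differential equation, with a discontinuous velocity field, that governs tagged particles under Euler scaling. To our knowledge it has been justified for a single prescribed particle only in dimension one. Nonequilibrium fluctuations were obtained for a randomly chosen particle in symmetric exclusion \cite{rezchaos}, and for a prescribed particle in one-dimensional systems \cite{jl,jls} and under symmetric long jumps \cite{jara}. The obstacle in higher dimensions is described by Jara, Landim and Sethuraman \cite{jls}: local equilibrium is needed at one random point, where no spatial average is available.

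In this article we remove this obstacle for the exclusion process. We first classify the invariant measures of the environment process in all dimensions (see Theorem \ref{thm:inv}). This gives local equilibrium around the particle, in time average, from every initial configuration. The answer is simpler than for the exclusion process itself, which has many invariant measures that are not translation invariant \cite{bl}. We then prove that in $d\ge2$ a prescribed particle of the asymmetric process, started from a density profile, follows an explicit curve for all macroscopic times (see Theorem \ref{thm:lln}). Both results appear to be new already for nearest neighbor jumps. The second one covers the kernels of \cite{zhao} with $\alpha>1$. We do not treat fluctuations around the curve, nor profiles which touch $0$ or $1$.

The main idea is to hide the label, and to study the conditional law of the position $X_t$ given the unlabelled configuration $\eta_t$. Its entropy increases with time but is $o(t)$, so that little entropy is produced per unit time. This forces the conditional law to be nearly constant on nearby particles. Hence the prescribed particle is a typical particle of its neighborhood, and the missing spatial average is recovered. For the law of large numbers we must also exclude that the particle travels inside a small region of atypical density. We do so with a concentration inequality for the exclusion process. In $d=2$ the inequality just fails to reach the scale on which the label is spread, and we bridge the two scales by a corrector built from conservation of mass.

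The use of entropy increments comes from random walks on groups \cite{kaiv} and in random media \cite{bdky}. The closest analogue of our first step is the result of Benjamini and Curien \cite{bc} that stationary random graphs of bounded degree and subexponential growth are reversible. We also use Mecke's description of Palm measures \cite{mecke}, rearrangements of particles as in \cite{saada}, the entropy production method \cite{holley,gpv}, Rezakhanlou's proof of the hydrodynamic limit \cite{rez91}, and Landim's comparison of translated profiles \cite{landim}. The concentration inequality is in the spirit of Maurey's property $(\tau)$ \cite{maurey} and of sprinkling arguments such as \cite{bt}.

Section \ref{sec:results} contains the model and the results. In Section \ref{sec:label} we prove the entropy estimate for the label, and in Section \ref{sec:inv} we classify the invariant measures. Section \ref{sec:repl} gives replacement lemmas around the tagged particle, and Section \ref{sec:lln} proves the law of large numbers. Facts about the unlabelled process are proved in Appendix \ref{sec:tools}.

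\section{Notation and Results}\label{sec:results}

Let $|u|$ and $\|u\|$ be the maximum and Euclidean norms on $\R^d$. A configuration $\eta\in\Omega=\{0,1\}^{\Z^d}$ is identified with its set of particles. We put $(\tau_x\eta)(y)=\eta(x+y)$, and $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. Let $p$ be a probability on $\Z^d\setminus\{0\}$ with support $S$. We always assume that
\begin{equation}\label{standing}
S\text{ generates the group }\Z^d,\qquad S\not\subset\{-1,1\}\ \text{ if }d=1,\qquad \sum_zp(z)\log(1+|z|)<\infty .
\end{equation}
Let $S^+$ be the set of finite sums of elements of $S$, including $0$. We call $p$ \emph{irreducible} if $S^+=\Z^d$. When $p$ has a first moment, we write $m=\sum_z zp(z)$.

The exclusion process $\{\eta_t\}_{t\ge0}$ has generator
\[
\LL g(\eta)=\sum_{x,y}p(y-x)\eta(x)(1-\eta(y))[g(\eta^{x,y})-g(\eta)] .
\]
We use its graphical construction. Each ordered pair $(x,y)$ carries a Poisson clock of rate $p(y-x)$, and when the clock rings a particle at $x$ jumps to $y$ if $y$ is vacant. This construction preserves the order of configurations and the Bernoulli measures $\nu_\rho$, see \cite{liggett}.

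We place a particle at the origin and denote its position at time $t$ by $X_t$. The \emph{environment process} $\xi_t=\tau_{X_t}\eta_t$ is a Feller process on $\Omega_\star=\{\xi\in\Omega:\xi(0)=1\}$. Its generator acts on local functions as
\[
\gen g(\xi)=\sum_{x,y\ne0}p(y-x)\xi(x)(1-\xi(y))[g(\xi^{x,y})-g(\xi)]+\sum_zp(z)(1-\xi(z))[g(\tau_z\xi^{0,z})-g(\xi)] .
\]
For $\rho\in[0,1]$, the product measure $\nu_\rho^\star$ on $\Omega_\star$ with density $\rho$ away from the origin is invariant. A configuration is \emph{jammed} if it contains $x+S^+$ for some $x$. For irreducible $p$, only the full configuration is jammed.

Our first result identifies the stationary states of the environment.

\begin{theorem}[Invariant measures]\label{thm:inv}
Assume \eqref{standing}. Every invariant probability measure of $\{\xi_t\}$ that gives no mass to jammed configurations is a mixture of the $\nu_\rho^\star$. In particular, if $p$ is irreducible, the invariant probability measures are exactly the mixtures of $\nu^\star_\rho$, $0\le\rho\le1$.
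\end{theorem}

\begin{remark}
If $p$ is not irreducible, then $S$ lies in a closed half-space (see the proof of Lemma \ref{lem:links}). The configuration which fills that half-space never moves, so jammed configurations have to be excluded. The one-dimensional nearest neighbor case also has further invariant measures \cite{ferrari}.
\end{remark}

\begin{corollary}\label{cor}
Let $p$ be irreducible, and start from any configuration in $\Omega_\star$. Almost surely, every limit point of $t^{-1}\int_0^t\delta_{\xi_s}\,ds$ as $t\to\infty$ is a mixture of the $\nu_\rho^\star$. If $p$ has a first moment, the distance from $X_t/t$ to the segment $[0,m]$ tends to zero almost surely.
\end{corollary}

Our second result gives the trajectory of the particle when the initial density varies on a large scale $N$.

\begin{theorem}[Law of large numbers]\label{thm:lln}
Let $d\ge2$. Assume \eqref{standing}, that $\sum_z|z|^{1+\gamma}p(z)<\infty$ for some $\gamma\in(0,1]$, and that $m\neq0$. Let $\kappa>0$, and let $\rho_0:\R^d\to[\kappa,1-\kappa]$ be measurable, and continuous at the point $sm$ for almost every $s\in\R$. Let $\eta_0(0)=1$, and let the $\eta_0(x)$, $x\ne0$, be independent with means $\rho_0(x/N)$. Then, for every $T>0$,
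\[
\lim_{N\to\infty}\ \sup_{0\le t\le T}\Big|\frac{X_{tN}}N-y(t)\,m\Big|=0
\]
in probability, where
\begin{equation}\label{y}
y(t)=\min_{q\ge0}\Big\{t+q-2\Big(t\int_0^q\rho_0(sm)\,ds\Big)^{1/2}\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
Put $F(r)=r(1-r)$, and let $\rho(t,y)$ be the entropy solution of $\partial_t\rho+\partial_yF(\rho)=0$ with initial datum $\rho_0(ym)$. This is the hydrodynamic equation on the line $\R m$. We shall see in Subsection \ref{sub:path} that $y(\cdot)$ solves $\dot y=1-\rho(t,y)$, which is the equation of \cite{rez94}. For a constant profile, $y(t)=(1-\rho)t$.
\end{remark}

\begin{remark}
Theorem \ref{thm:lln} does not require irreducibility, so totally asymmetric jumps are allowed. After normalization, the kernel $\|z\|^{-d-\alpha}(2\cdot\one\{z_1>0\}+\one\{z_1=0\})$ of \cite{zhao} satisfies the assumptions of Theorem \ref{thm:inv} for all $\alpha>0$, and those of Theorem \ref{thm:lln} for $d\ge2$ and $\alpha>1$.
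\end{remark}

\section{Spreading of the label}\label{sec:label}

In this section the initial law on $\Omega_\star$ is arbitrary. Let
\[
f_t(x,\eta)=\P(X_t=x\mid\eta_t=\eta),\qquad h(t)=-\E\log f_t(X_t,\eta_t).
\]
We choose a version such that $f_t(\cdot,\eta)$ is a probability on the particles of $\eta$ for each nonempty $\eta$. Comparison with the probability proportional to $(1+|x|)^{-d-1}$ gives $h(t)\le C+(d+1)\E\log(1+|X_t|)$. The tagged particle attempts jumps at rate one, with law $p$. Separating the attempts longer than $K$ from the others, we find
\[
\E\log(1+|X_t|)\le\log(1+Kt)+t\sum_{|z|>K}p(z)\log(1+|z|).
\]
Therefore
\begin{equation}\label{hbound}
h(t)=o(t),\qquad\text{and}\qquad h(t)\le C\log(2+t)\ \text{ if $p$ has a first moment.}
\end{equation}

A \emph{word} is a finite sequence of jumps with steps in $S$ which can be performed in turn, starting from a given configuration $\eta$. A \emph{link} between two particles $x,y\in\eta$ is a pair of words which lead from $\eta$ to the same configuration, and such that the first word carries $x$, and the second carries $y$, to the same site. Let $S_0\subset S$ be finite and $n\ge1$. We say that $x$ is \emph{$(S_0,n)$-connected} to $y$ if there is a chain of at most $n$ links from $x$ to $y$, all of whose particles are within distance $n$ of $x$, and all of whose words consist of at most $n$ jumps with steps in $S_0$.

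\begin{lemma}\label{lem:entropy}
There are functions $e_t(x,\eta)\ge0$ such that $\E\sum_xe_t(x,\eta_t)\le h(t+1)-h(t)$ and, whenever $x$ is $(S_0,n)$-connected to $y$ in $\eta$,
\[
\Big(\sqrt{f_t(x,\eta)}-\sqrt{f_t(y,\eta)}\Big)^2\le(Cn)^n\sum_{|u-x|\le n}e_t(u,\eta),\qquad C=C(p,S_0).
\]
\end{lemma}

\begin{proof}
Let $\pi(x)$ be the position at time $t+1$ of the particle which is at $x$ at time $t$. The clocks in $(t,t+1]$ are independent of $(X_t,\eta_t)$, so
\[
h(t+1)-h(t)=\E\sum_{x\in\eta_t}f_t(x,\eta_t)\log\frac{f_t(x,\eta_t)}{f_{t+1}(\pi(x),\eta_{t+1})}.
\]
Since $\pi$ is injective, the denominators have sum at most one. If $a$ is a probability and $b$ has mass at most one, then $\sum a\log(a/b)\ge2-2\sum\sqrt{ab}\ge\sum(\sqrt a-\sqrt b)^2$. Thus the first claim holds with
\[
e_t(x,\eta)=\eta(x)\,\E\Big[\Big(\sqrt{f_t(x,\eta)}-\sqrt{f_{t+1}(\pi(x),\eta_{t+1})}\Big)^2\,\Big|\,\eta_t=\eta\Big].
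\]

Consider a link between $x$ and $y$ whose words have at most $n$ jumps, with steps in $S_0$. Let $\Lambda$ consist of $x$, $y$ and the sites used by the two words, so that $|\Lambda|\le4n+2$. Let $E$, respectively $E'$, be the event that the rings during $(t,t+1]$ of the clocks with an endpoint in $\Lambda$ are exactly the jumps of the first, respectively second, word, in the right order. Both events have probability at least $q=e^{-8n-4}(\min_{S_0}p)^n/n!$. On either event the evolution outside $\Lambda$ is determined by the remaining clocks. Hence, starting from $\eta_t=\eta$, the law of $(\pi(x),\eta_{t+1})$ given $E$ equals the law of $(\pi(y),\eta_{t+1})$ given $E'$. The triangle inequality in $L^2$ of this common law gives
\[
\Big|\sqrt{f_t(x,\eta)}-\sqrt{f_t(y,\eta)}\Big|\le q^{-1/2}\Big(\sqrt{e_t(x,\eta)}+\sqrt{e_t(y,\eta)}\Big).
\]
We sum this along a chain without repetitions and apply the Cauchy--Schwarz inequality.
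\end{proof}

Next we construct the links. This is where the one-dimensional nearest neighbor case is excluded.

\begin{lemma}\label{lem:links}
\begin{enumerate}[(i)]
\item If $\eta$ is not jammed, any two of its particles are $(S_0,n)$-connected for some $S_0$ and $n$.
\item Let $d\ge2$. There are $S_0$ and $C$, depending only on $p$, with the following property. If $x,y\in\eta$, $|x-y|\le3R$, and every cube of side $R$ within distance $CR$ of $x$ contains a hole, then $x$ is $(S_0,CR)$-connected to $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with two observations. First, if $p$ is not irreducible, then $S$ lies in a half-space $\{\mathbf n\cdot z\ge0\}$ with $\mathbf n\ne0$. Otherwise the convex cone generated by $S$ is $\R^d$. Then for each $z\in S$ a positive integer multiple of $-z$ lies in $S^+$, so $S^+$ is a group.

Second, if $p$ is irreducible and $z\in S$, a jump with step $-z$ can be imitated by a word that returns all other particles to their places. Indeed, put the edge on a simple directed cycle with steps in $S$, and consider the labelled exclusion dynamics on this cycle. Each of its finitely many states has as many predecessors as successors, so each transition can be undone by further transitions. The length and the steps of this word are controlled by $z$ alone.

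\smallskip\noindent\emph{Proof of (i) for irreducible $p$.} We may use all steps in $S\cup(-S)$. The corresponding Cayley graph stays connected when the vertex $0$ is removed. Indeed, two neighbors $z,z'$ of $0$ with $z'\ne\pm z$ are joined through $z+z'$, and $z$ is joined to $-z$ through a third neighbor. So we can exchange the occupations of any two sites without moving a marked particle located elsewhere. Since $\eta$ has a hole, we can vacate any neighbor of the marked particle and move the particle there. In this way we take $x$ to $y$, and then we restore $\eta$ by exchanges away from $y$. This word and the empty word form a link.

\smallskip\noindent\emph{The remaining cases.} We use steps in a set $S_1\subset\{\mathbf n\cdot z\ge0\}$ which generates $\Z^d$. For (i) take $S_1=S$. For (ii) take a finite generating subset of $S$, changing signs if necessary when $p$ is irreducible. Fix $v\in S_1$ with $\mathbf n\cdot v>0$. A path will mean a self-avoiding sequence of sites with steps in $S_1$. Every vector is a difference of two finite sums of elements of $S_1$. Hence any two sites have paths to a common site. By assumption, there is a path from any site to a hole in case (i). In case (ii) both kinds of paths can be taken of length $O(R)$ near $x$. Indeed, each vector of norm $O(R)$ is a combination of $S_1$ with integer coefficients $O(R)$, and adding a large multiple of $R\sum_{z\in S_1}z$ makes them positive. So a whole cube of side $R$ is reached in $O(R)$ steps.

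Suppose first that $x$ and $y$ are consecutive particles on a path. Move $x$ forward to the site $y-z$ preceding $y$. By \eqref{standing} there is $w\in S_1$ with $w\ne\pm z$. Put
\[
a_1=y-z+w,\qquad a_2=y+w,\qquad a_3=y+w+v .
\]
Continue the path $a_1,a_2,a_3$ by repeating three times the following: take one step $v$, then follow a path to a hole. The result is a path which avoids $y-z$ and $y$ and contains three holes. Push the particles on it forward until $a_1,a_2,a_3$ are vacant. This takes at most three times as many jumps as its length. Now complete the word in one of two ways:
\[
y-z\to a_1\to a_2\to a_3,\ \text{ then }\ y\to a_2;\qquad\text{or}\qquad y\to a_2\to a_3,\ \text{ then }\ y-z\to a_1\to a_2 .
\]
The final configurations agree, and $a_3$ is reached by $x$ in the first word and by $y$ in the second. This is a link.

For general $x$ and $y$, take paths from $x$ and from $y$ to a common site $u$. By the previous paragraph, $x$ and $y$ are connected to the last particles $x'$ and $y'$ on these paths. If $x'\ne y'$, then $u$ is vacant. Move $x'$ to $u$, after which it follows $y'$ on the second path, and apply the previous paragraph again. This links $x'$ and $y'$. In case (ii) there are $O(R)$ links, with words of length $O(R)$, as required.
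\end{proof}

\section{Invariant measures}\label{sec:inv}

In this section we prove Theorem \ref{thm:inv} and Corollary \ref{cor}. We show that an invariant measure is the Palm measure of a translation invariant measure, possibly of infinite mass, which is invariant for $\LL$.

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Let $\mu$ be invariant and give no mass to jammed configurations. We first prove Mecke's identity: for $z\in\Z^d$ and measurable $g$ with $|g|\le1$,
\begin{equation}\label{mecke}
\int\xi(z)\,g(\tau_z\xi)\,\mu(d\xi)=\int\xi(-z)\,g(\xi)\,\mu(d\xi).
\end{equation}
Start the process from $\mu$. For every $t$, the difference of the two sides equals
\[
\E\sum_x\eta_t(x)\eta_t(x+z)\big[f_t(x,\eta_t)-f_t(x+z,\eta_t)\big]g(\tau_{x+z}\eta_t).
\]
Fix $S_0$ and $n$. By stationarity, the terms in which $x$ is not $(S_0,n)$-connected to $x+z$ contribute at most
\[
\mu\big(z\in\xi,\ 0\text{ is not $(S_0,n)$-connected to }z\big)+\mu\big(-z\in\xi,\ -z\text{ is not $(S_0,n)$-connected to }0\big).
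\]
This does not depend on $t$, and it tends to zero as $S_0\uparrow S$ and $n\to\infty$, by Lemma \ref{lem:links}(i). By Lemma \ref{lem:entropy} and the Cauchy--Schwarz inequality, the other terms contribute at most $C(S_0,n)(h(t+1)-h(t))^{1/2}$. By \eqref{hbound}, this tends to zero along a sequence of times. This proves \eqref{mecke}.

Let $\mu_x$ be the law of $\tau_{-x}\xi$ under $\mu$. Identity \eqref{mecke} says that $\mu_x$ and $\mu_y$ agree on $\{\eta(x)=\eta(y)=1\}$. Hence there is a unique measure $M$ on the nonempty configurations such that
\[
\eta(x)\,M(d\eta)=\mu_x(d\eta)\qquad\text{for all }x .
\]
It is translation invariant, and $M(\eta(0)=1)=1$.

Let $g$ depend only on a finite set $\Lambda$ and vanish when $\eta\cap\Lambda=\emptyset$. For $x\in\eta$, put $G(x,\eta)=g(\eta)/|\eta\cap\Lambda|$ if $x\in\Lambda$, and $G(x,\eta)=0$ otherwise. Then $g(\eta)=\sum_{x\in\eta}G(x,\eta)$. Let $\widehat\LL$ be the generator of $(X_t,\eta_t)$. Each jump acts as a bijection on the particles, so $\LL g(\eta)=\sum_{x\in\eta}\widehat\LL G(x,\eta)$. With the local function $\bar g(\xi)=\sum_xG(x,\tau_{-x}\xi)$, translation invariance of the rates gives
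\[
\int\LL g\,dM=\sum_x\int\widehat\LL G(x,\tau_{-x}\xi)\,\mu(d\xi)=\int\gen\bar g\,d\mu=0 .
\]
All sums converge absolutely, because $\Lambda$ is finite and $p$ is summable. By Proposition \ref{prop:exch}, $M$ is invariant under finite permutations of $\Z^d$. So $\mu=\eta(0)M$ is exchangeable on $\Z^d\setminus\{0\}$, and de Finetti's theorem shows that it is a mixture of the $\nu_\rho^\star$.

If $p$ is irreducible, the only jammed configuration carries the invariant measure $\nu^\star_1$. We subtract its mass from $\mu$ and apply the above to the remainder.
\end{proof}

When $p$ has a first moment, we introduce the drift
\[
V(\eta)=\sum_zzp(z)(1-\eta(z)).
\]
It is a continuous function, and $X_t-\int_0^tV(\xi_s)\,ds$ is a martingale.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $P_s$ be the semigroup of the environment process and let $g$ be continuous. The variables $g(\xi_{u+s})-P_sg(\xi_u)$ are bounded, centered, and uncorrelated when the values of $u$ differ by more than $s$. So their time average tends to zero almost surely. Using countably many $g$ and $s$ and the Feller property, we see that almost surely all limit points are invariant, and Theorem \ref{thm:inv} applies. The martingale above is $o(t)$ almost surely, as one sees by truncating the jumps. Since $\int V\,d\nu_\rho^\star=(1-\rho)m$, the second claim follows.
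\end{proof}

\section{Replacement lemmas}\label{sec:repl}

In this section and the next, the assumptions of Theorem \ref{thm:lln} are in force and $N$ is large. Constants do not depend on $N$. For $u\in\R^d$ write $u=u^\parallel m+u^\perp$, where $u^\parallel\in\R$ and $u^\perp\cdot m=0$. Put $\sigma=\gamma/(32d)$, $\delta=\sigma/(4d)$, and
\[
R=\lceil(\log N)^{2/3}\rceil,\qquad\ell=\lfloor N^{1/(32d)}\rfloor,\qquad W=N^{1/2-\delta},\qquad A=N^{1/2+2\delta}.
\]
The label will be spread over boxes of side $W$, while the density will be known in tubes of width $W$ and length $A$. For a process $G_s$ we write
\[
\av{G}=\frac1N\int_0^{TN}\E[G_s]\,ds,
\]
and we omit the time $s$ inside this bracket.

Call $\eta$ \emph{good} if every cube of side $R$ in $[-2N^2,2N^2]^d$ has density in $[\kappa/2,1-\kappa/2]$. By monotonicity, $\eta_s$ lies above a configuration with law $\nu_\kappa$ and, up to one particle, below a configuration with law $\nu_{1-\kappa}$. Since $R^d\ge(\log N)^{4/3}$ and $\E|X_s|\le Cs$, the Hoeffding and Markov inequalities give
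\begin{equation}\label{good}
\P\big(\eta_s\text{ is not good, or }|X_s|>N^2/2\big)\le C/N,\qquad s\le TN .
\end{equation}
The Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{bdg}
\E\sup_{s\le t}\Big|X_s-\int_0^sV(\xi_u)\,du\Big|^{1+\gamma}\le Ct,
\end{equation}
uniformly in the initial configuration. Let $j(x,\eta)=\eta(x)V(\tau_x\eta)$ be the current at $x$.

The first lemma replaces the drift of the tagged particle by the mean drift of the particles around it.

\begin{lemma}\label{lem:resample}
Let $N^{1/4}\le L\le W$. Let $k:\Z^d\to[0,\infty)$ satisfy $k(x)\le CL^{-d}\one\{|x|\le CL\}$, and $k\ge L^{-d}/C$ on some cube of side $L/C$. Let $\zeta$ be independent of the process, with law proportional to $k$. Put $Z_s=X_s-\zeta$ and
\[
\bar V(z,\eta)=\frac{\sum_xk(x-z)j(x,\eta)}{\sum_xk(x-z)\eta(x)},
\]
with $0/0=0$. Then, uniformly over measurable functions $B$ with $|B|\le1$,
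\[
\Big|\av{B(s,Z,\eta)\,\big(V(\xi)-\bar V(Z,\eta)\big)}\Big|\le L\,N^{-1/2+o(1)} .
\]
\end{lemma}

\begin{proof}
Abbreviate $f(x)=f_s(x,\eta_s)$. We claim that, uniformly in $0<|v|\le CL$,
\begin{equation}\label{spread}
\av{\textstyle\sum_x\eta(x)\eta(x+v)\,|f(x)-f(x+v)|}\le L\,N^{-1/2+o(1)} .
\end{equation}
By \eqref{good}, we may restrict to good $\eta$ and to $|x|\le N^2$. Take a nearest neighbor path $0=v_0,\dots,v_n=v$ with $n\le CL$. Choose particles within distance $R$ of each $x+v_i$, the first being $x$ and the last $x+v$. Lemmas \ref{lem:entropy} and \ref{lem:links}(ii) apply to consecutive ones, and $(CR)^{CR}=N^{o(1)}$. Therefore
\[
\big(\sqrt{f(x)}-\sqrt{f(x+v)}\big)^2\le nN^{o(1)}\sum_{i=0}^n\ \sum_{|u-x-v_i|\le CR}e_s(u,\eta).
\]
The sum over $x$ is at most $L^2N^{o(1)}\sum_ue_s(u,\eta)$. By \eqref{hbound},
\[
\av{\textstyle\sum_ue_s(u,\eta)}\le\frac1N\int_{TN}^{TN+1}h(s)\,ds\le\frac{C\log N}N .
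\]
The Cauchy--Schwarz inequality now gives \eqref{spread}.

Normalize $k$ to be a probability, and let $n(z)=\sum_xk(x-z)\eta(x)$. Given $\eta_s=\eta$, the pair $(X_s,Z_s)$ has law $f(x)k(x-z)$. If $n(z)>0$, then
\[
\sum_xf(x)k(x-z)\big(V(\tau_x\eta)-\bar V(z,\eta)\big)=\sum_{x,x'\in\eta}\frac{k(x-z)k(x'-z)}{n(z)}\big(f(x)-f(x')\big)V(\tau_x\eta).
\]
By \eqref{good} we may restrict to good $\eta$ and $|z|\le N^2$, where $n(z)\ge1/C$. Since $\sum_zk(x-z)k(x'-z)\le CL^{-d}\one\{|x-x'|\le CL\}$, the lemma follows from \eqref{spread}.
\end{proof}

Partition $\Z^d$ into cubes of side $\ell$, called \emph{cells}. Let $Q(x)$ be the cell of $x$, let $r(x,\eta)$ be the density of $\eta$ in $Q(x)$, and put
\[
\Delta(x,\eta)=\Big|\ell^{-d}\sum_{x'\in Q(x)}j(x',\eta)-mF(r(x,\eta))\Big| .
\]
The next lemma is a one-block estimate with a rate, in a box that follows the particle.

\begin{lemma}\label{lem:oneblock}
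For $N^{1/4}\le L\le N$, we have $\av{L^{-d}\sum_{|x-X|\le L}\Delta(x,\eta)}\le CN^{-\sigma}$.
\end{lemma}

\begin{proof}
Cut time into intervals of length $L$. By \eqref{bdg}, during one interval the particle stays within distance $CL$ of its starting point, except with probability $CL^{-\gamma}$. By the Markov property it suffices to prove that, for every initial configuration and every cube $\Lambda'$ of side $CL$,
\begin{equation}\label{ob}
L^{-d-1}\int_0^L\sum_{x\in\Lambda'}\E\,\Delta(x,\eta_s)\,ds\le CN^{-\sigma}.
\end{equation}
Let $\Lambda$ be the concentric cube of twice the side. Let $M^s$ be the law of $\eta_s$, and use the notation of Lemma \ref{lem:production} for it. The time derivative of $\sum_{\omega\subset\Lambda}g_\varepsilon(\omega)\log g_\varepsilon(\omega)$ is $\int\LL\log g_\varepsilon\,dM^s$, and $\beta_\Lambda\le CL^{d-1}$. Integrating the bound of Lemma \ref{lem:production} and letting $\varepsilon\downarrow0$, we get
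\[
\int_0^LD_\Lambda(M^s)\,ds\le CL^d\log N .
\]

Fix a finite generating set $S_0\subset S$. For a cell $Q$ meeting $\Lambda'$, let $D^Q$ be the sum of $d_\Lambda(x,x+z)$ over $z\in S_0$ and over $x$ within distance $C\ell$ of $Q$. The average of $D^Q$ over these cells and over $s\le L$ is at most $C\ell^d(\log N)/L$. Exchanging $x$ and $x+z$ changes $M^s_\Lambda$ by at most $C\sqrt{d_\Lambda(x,x+z)}$ in total variation. Every permutation of $Q$ is a product of $C\ell^{d+1}$ such exchanges near $Q$. So the law of $\eta_s$ on $Q$ is within $C\ell^{d+1}\sqrt{D^Q}$ of its symmetrization. On average, this distance is at most
\[
C\ell^{3d/2+1}\big((\log N)/L\big)^{1/2}\le CN^{-1/16}(\log N)^{1/2}\le CN^{-\sigma}.
\]

Removing from $\Delta$ the jumps which leave the cell changes it by at most
\[
C\sum_zp(z)|z|\min\{1,|z|/\ell\}\le C\ell^{-\gamma}.
\]
Under the uniform law on the configurations of $Q$ with density $r$, the variable $\ell^{-d}\sum_{x,x+z\in Q}\eta(x)(1-\eta(x+z))$ has mean $F(r)+O(\min\{1,|z|/\ell\})$ and variance $O(\ell^{-d})$. So the truncated $\Delta$ has mean $O(\ell^{-\gamma})=O(N^{-\sigma})$ under any exchangeable law. This proves \eqref{ob}.
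\end{proof}

We now fix the kernel. Let $\Theta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, with $\Theta'>0$ on $(-1,1)$. Let $\chi\ge0$ be smooth, supported in the unit ball, with $\chi(0)>0$. From now on,
\[
k(u)=W^{-d}\chi(u^\perp/W)\,\Theta'(u^\parallel/W),
\]
and $\zeta$, $Z_s$, $\bar V$ refer to this $k$. The transverse drift is negligible with a better rate than Lemma \ref{lem:resample} gives at scale $W$.

\begin{lemma}\label{lem:transverse}
Uniformly over $|B|\le1$, we have $\big|\av{B(s,Z,\eta)\,V^\perp(\xi)}\big|\le CN^{-\sigma}$.
\end{lemma}

\begin{proof}
Averaging over $\zeta$ replaces $B(s,Z,\eta)$ by a function $\bar B(s,X,\eta)$, bounded by one, which is $C/W$-Lipschitz in $X$. Let $L=\lceil N^{1/4}\rceil$ and $Z'=X-\zeta'$, where $\zeta'$ is independent and uniform on $[-L,L]^d\cap\Z^d$. Replacing $\bar B(s,X,\eta)$ by $\bar B(s,Z',\eta)$ costs $CL/W$. By Lemma \ref{lem:resample}, at a cost $N^{-1/4+o(1)}$ we may then replace $V^\perp(\xi)$ by the mean transverse drift of the particles in $Z'+[-L,L]^d$. Since $m^\perp=0$, outside the event in \eqref{good} this mean is bounded by
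\[
CL^{-d}\sum_{|x-X|\le2L}\Delta(x,\eta)+C\ell/L .
\]
Lemma \ref{lem:oneblock} completes the proof.
\end{proof}

\section{Law of large numbers}\label{sec:lln}

In this section we prove Theorem \ref{thm:lln}. We describe the limiting curve, determine the density in thin tubes, and then express the speed of the particle in terms of this density.

\subsection{The limiting curve.}\label{sub:path}
Let $I(q)=\int_0^q\rho_0(sm)\,ds$, and for $t>0$ put
\[
H(t,y)=\max_{q\in\R}\Big\{I(q)-\frac{(t-y+q)^2}{4t}\Big\}.
\]
Let $\rho^-(t,y)$ and $\rho^+(t,y)$ be the smallest and largest values of $(t-y+q)/2t$ over the maximizers $q$. They lie in $[\kappa,1-\kappa]$. By the Lax--Oleinik formula \cite[Section 3.4]{evans}, $\partial_yH$ is the entropy solution of $\partial_t\rho+\partial_yF(\rho)=0$ with datum $I'$, and $\rho^\pm$ are its one-sided limits. Maximizers are nondecreasing in $y$, so
\begin{equation}\label{oleinik}
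\rho^-(t,y')\ge\rho^+(t,y)-\frac{y'-y}{2t},\qquad y<y'.
\end{equation}

The function $H$ is Lipschitz, $H(0+,\cdot)=I$, and $\partial_yH\ge\kappa$. So $H(t,\cdot)$ has a unique zero $y(t)$, which is Lipschitz in $t$, with $y(0)=0$. Let $q$ be a maximizer at $(t,y(t))$ and $r=(t-y(t)+q)/2t$. Then $I(q)=tr^2$, so $q>0$ and $y(t)=t+q-2\sqrt{tI(q)}$. On the other hand, $H(t,\cdot)\ge0$ at $t+q'-2\sqrt{tI(q')}$ for every $q'\ge0$. Thus $y(t)$ is given by \eqref{y}. Moreover, the function $s\mapsto I(q)-(s-y(s)+q)^2/4s$ is nonpositive and vanishes at $s=t$. Differentiating it gives $r\dot y(t)=F(r)$. Hence
\begin{equation}\label{ode}
\dot y(t)=1-\rho^+(t,y(t))=1-\rho^-(t,y(t))\qquad\text{for almost every }t .
\end{equation}

\subsection{The density in tubes.}
Let $K\ge3$ be a constant, to be fixed in the next subsection. For $z\in\Z^d$ and $c\in[0,1]$ define
\[
\mathcal T(z)=\big\{x:\ |(x-z)^\parallel|\le(K+1)A,\ |(x-z)^\perp|\le W\big\},\qquad
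\Xi^\pm_z(\eta)=\sum_{x\in\mathcal T(z)}\big(r(x,\eta)-c\big)_\pm .
\]
Every translate of this tube contains $O(AW^{d-1})$ sites, and $AW^{d-1}\ge N^{1+\delta}$. The following bound is uniform in the location of the tube, so it can be used at the random point $Z$.

\begin{proposition}\label{prop:tubes}
Let $t_0>0$, $y_0\in\R$ and $c>\rho^+(t_0,y_0)$. There is $a\in(0,t_0)$ such that
\[
\lim_{N\to\infty}\frac1{AW^{d-1}}\int_{t_0-a}^{t_0+a}\E\Big[\max_{|z/N-y_0m|\le a}\Xi_z^+(\eta_{tN})\Big]dt=0 .
\]
The same holds for $\Xi^-_z$ if $c<\rho^-(t_0,y_0)$.
\end{proposition}

\begin{proof}
The functions $\Xi_z^\pm$ change by at most one when one site is modified, and an extra initial particle produces one extra particle at all later times. So we may let $\eta_0(0)$ be random with mean $\rho_0(0)$. The second claim is then the first one for the holes, which perform an exclusion process with jump law $p(-\,\cdot)$.

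Consider the Lipschitz profiles
\[
g_n(u)=\min\Big\{1,\ \frac2n+\sup_v\big(\rho_0(v)-n|u-v|\big)\Big\}.
\]
They satisfy
\begin{equation}\label{major}
\min\{1,\rho_0(u)+1/n\}\le g_n(u+v),\qquad|v|\le n^{-2},
\end{equation}
and $g_n(u_n)\to\rho_0(u)$ whenever $u_n\to u$ and $\rho_0$ is continuous at $u$. Let $\rho_n(t,u)$ be the entropy solution of $\partial_t\rho+m\cdot\nabla F(\rho)=0$ with datum $g_n$. It is obtained by applying the Lax--Oleinik formula on each line parallel to $m$. If $(t_n,u_n)\to(t_0,y_0m)$, then $\int_0^qg_n(u_n^\perp+sm)\,ds\to I(q)$ locally uniformly in $q$. The corresponding maximizers are bounded, and their limit points are maximizers for $H(t_0,y_0)$. So $\limsup_n\rho_n(t_n,u_n)\le\rho^+(t_0,y_0)$. We can therefore fix $n\ge2$ so large that $a=1/n<t_0$ and
\begin{equation}\label{below}
\rho_n(t,u)\le c\qquad\text{for }|t-t_0|\le a,\quad|u-y_0m|\le4a .
\end{equation}

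Put $\lambda=N^{-1-\delta/2}$. Let $\tilde\eta$ be the process with generator $\LL_\lambda$ from \eqref{Llambda}, started from the product measure with means $\min\{1,\rho_0(x/N)+\lambda\}$. The function $\Xi_z^+$ is increasing. By Jensen's inequality and Lemma \ref{lem:conc},
\[
\E\max_z\Xi^+_z(\eta_{tN})\le\frac1\lambda\log\sum_z\E e^{\lambda\Xi_z^+(\eta_{tN})}\le\frac{C\log N}\lambda+\max_z\E\,\Xi_z^+(\tilde\eta_{tN}).
\]
The first term is $o(AW^{d-1})$.

For the second, let $\hat\eta$ and $\eta^c$ be the coupled processes of Lemma \ref{lem:hydro} with profile $g_n$. Write $r_Q$ for the density in a cube $Q$. By \eqref{major}, monotonicity and translation invariance of the dynamics, for each cell $Q$ and each $v\in\Z^d$ with $|v|\le N/n^2$,
\[
\E\big(r_Q(\tilde\eta_{tN})-c\big)_+\le\E\big(r_{Q+v}(\hat\eta_{tN})-c\big)_+\le\ell^{-d}\sum_{x\in Q+v}\E\big(\hat\eta_{tN}(x)-\eta^c_{tN}(x)\big)_++\ell^{-d/2}.
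\]
Averaging over $v$, we obtain
\[
\max_z\frac{\E\,\Xi_z^+(\tilde\eta_{tN})}{AW^{d-1}}\le\frac{C_n}{N^d}\sum_{|x/N-y_0m|\le3a}\E\big(\hat\eta_{tN}(x)-\eta^c_{tN}(x)\big)_++C\ell^{-d/2}.
\]
By Lemma \ref{lem:hydro} and \eqref{below}, the integral of the right side over $|t-t_0|\le a$ tends to zero.
\end{proof}

\subsection{The corrector.}
We now replace $Z^\parallel$ by a nearby point whose drift depends only on the tube. Roughly, this point is defined by requiring that the mass between it and $Z$ be constant, where the section through $Z$ is smoothed on scale $W$ and the other section on scale $A$.

For $|b|\le KA$ and $u\in\R^d$ let
\begin{align*}
\psi_b(u)&=W^{1-d}\chi(u^\perp/W)\Big[\Theta\Big(\frac{u^\parallel-b}A\Big)-\Theta\Big(\frac{u^\parallel}W\Big)\Big],\\
k_b(u)&=A^{-1}W^{1-d}\chi(u^\perp/W)\,\Theta'\Big(\frac{u^\parallel-b}A\Big).
\end{align*}
These functions vanish on the lattice outside $\mathcal T(0)$, and
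\begin{equation}\label{psi}
m\cdot\nabla\psi_b=k_b-k,\qquad\partial_b\psi_b=-k_b,\qquad|\nabla^i\psi_b|\le CW^{1-d-i}\quad(i=0,1,2).
\end{equation}
Write $\ip{\psi}{g}=\sum_x\psi(x-Z)g(x)$, with a scalar product if $\psi$ and $g$ are vector valued. Define the following functions of $(Z,\eta)$:
\[
G_b=\ip{\psi_b}\eta,\qquad U=\int\Theta(G_b/A)\,db,\qquad w_b=A^{-1}\Theta'(G_b/A).
\]
Here and below, $b$ is integrated over $[-KA,KA]$. Note that $0\le U\le2KA=o(N)$ and $\int w_b\,db\le C$.

Outside the event in \eqref{good}, we have $G_{-KA}\ge c_0(K-2)A$ and $G_{KA}\le-c_0(K-2)A$, where $c_0>0$ does not depend on $K$. Fix $K$ with $c_0(K-2)\ge1$. Then, outside that event,
\begin{equation}\label{unit}
\int w_b\ip{k_b}\eta\,db=\Theta(G_{-KA}/A)-\Theta(G_{KA}/A)=1 .
\end{equation}
Since $\ip{k_b}\eta=\ip{k_b}r+O(\ell/W)$, we can define there
\[
\bar r=\frac{\int w_b\ip{k_b}{r^2}\,db}{\int w_b\ip{k_b}{r}\,db}\in[0,1],
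\]
the denominator being $1+o(1)$. On the event in \eqref{good} we put $\bar r=0$. Outside it, $\bar r$ is an average of the values $r(x,\eta)$, $x\in\mathcal T(Z)$, with weights at most $C/(AW^{d-1})$. Hence
\begin{equation}\label{rbar}
(\bar r-c)_\pm\le\frac{C\,\Xi^\pm_Z(\eta)}{AW^{d-1}} .
\end{equation}

\begin{lemma}\label{lem:corrector}
Let $\varphi:\R\to\R$ be bounded, with bounded first and second derivatives, and let $Y^N_t=Z^\parallel_{tN}/N-y(t)$. For $0\le t_1<t_2\le T$,
\[
\E\varphi(Y^N_{t_2})-\E\varphi(Y^N_{t_1})=\int_{t_1}^{t_2}\E\big[\varphi'(Y^N_t)\big(1-\bar r_{tN}-\dot y(t)\big)\big]dt+o(1).
\]
\end{lemma}

\begin{proof}
We condition on $\zeta$ and compute the drift of $Z^\parallel+U$. By \eqref{psi},
\begin{align*}
\sum_x|\psi_b(x+z)-\psi_b(x)|&\le C|z|A/W,\\
\sum_x|\psi_b(x+z)-\psi_b(x)-z\cdot\nabla\psi_b(x)|&\le CA(|z|/W)^{1+\gamma}.
\end{align*}
A jump from $x$ to $x+z$ of an untagged particle changes $G_b$ by $\psi_b(x+z-Z)-\psi_b(x-Z)$. These changes are bounded, and the sum of their absolute values, weighted by the rates, is $O(A/W)$. A jump $z$ of the tagged particle changes $G_b$ by
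\[
\sum_{x\ne X}\eta(x)\big[\psi_b(x-Z-z)-\psi_b(x-Z)\big]=O(|z|A/W).
\]
Since $j(X)=V(\xi)$, the drift of $G_b$ is $\ip{\nabla\psi_b}{j-V(\xi)\eta}+O(A/W^{1+\gamma})$. Now apply Taylor's formula to $\Theta$, with a remainder of order $2$ for untagged jumps and of order $1+\gamma$ for tagged jumps. The remainders add $O(1/W+A/W^{1+\gamma})$ to the drift of $U$. Since $A/W^{1+\gamma}\to0$, the drift of $Z^\parallel+U$ is $\mathcal D+o(1)$ uniformly, where
\[
\mathcal D=V^\parallel(\xi)+\int w_b\ip{\nabla\psi_b}{j-V(\xi)\eta}\,db .
\]
We apply Dynkin's formula to $\varphi((Z_s^\parallel+U_s)/N-y(s/N))$. By the same bounds on the jumps, the Taylor remainders for $\varphi$ total $O(N^{-\gamma}(A/W)^{1+\gamma})=o(1)$. As $U/N\to0$ uniformly, it remains to prove that
\begin{equation}\label{goal}
\av{B\,(\mathcal D-1+\bar r)}\to0
\end{equation}
uniformly over functions $B=B(s,Z,\eta)$ with $|B|\le1$.

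By \eqref{psi},
\begin{multline*}
\mathcal D=V^\parallel(\xi)\Big[1-\int w_b\ip{k_b-k}\eta\,db\Big]+\int w_b\ip{k_b-k}{j^\parallel}\,db\\
+\int w_b\ip{\nabla\psi_b}{j^\perp}\,db-V^\perp(\xi)\cdot\int w_b\ip{\nabla\psi_b}\eta\,db .
\end{multline*}
In the last term, $V^\perp(\xi)$ multiplies a function of $(Z,\eta)$ of size $O(A/W)=O(N^{3\delta})$. By Lemma \ref{lem:transverse}, this term contributes $O(N^{3\delta-\sigma})$. In the third term, replace $\nabla\psi_b$ on each cell by one of its values there, at a cost $O(\ell A/W^2)=o(1)$. What remains is bounded by $CW^{-d}\sum_{|x-X|\le CA}\Delta(x,\eta)$. By Lemma \ref{lem:oneblock} it contributes
\begin{equation}\label{lateral}
O\big((A/W)^dN^{-\sigma}\big)=O(N^{-\sigma/4}).
\end{equation}

The square bracket in the first term is a bounded function of $(Z,\eta)$. By Lemma \ref{lem:resample}, we may replace $V^\parallel(\xi)$ there by $\bar V^\parallel=\ip k{j^\parallel}/\ip k\eta$, at a cost $N^{-\delta+o(1)}$. The terms containing $k$ then cancel. By \eqref{unit}, outside the event in \eqref{good} the first two terms become
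\[
\int w_b\ip{k_b}{j^\parallel}\,db .
\]
As in \eqref{lateral}, we may replace $j^\parallel$ here by $F(r)=r-r^2$. The result is $1-\bar r+o(1)$, which proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lln}.}
By \eqref{bdg} and the boundedness of $V$, the paths $\{X_{tN}/N\}_{t\le T}$ are tight, and their limit points are Lipschitz with a deterministic constant. Pass to a subsequence along which they converge in law to $\{x_t\}$. We may also assume that the measures $dt\otimes\mathrm{Law}(Z_{tN}/N,\bar r_{tN})$ on $[0,T]\times\R^d\times[0,1]$ converge to a measure $\mathfrak m(dt,du,dr)$. Since $|Z-X|\le CW$, its $(t,u)$-marginal is $dt\otimes\mathrm{Law}(x_t)$. Take $\varphi(a)=a^2/(1+a^2)$, so that $0\le a\varphi'(a)\le2\varphi(a)$.

Apply Dynkin's formula to the smooth function $\varphi(\|Z^\perp\|/N)$. Its drift involves only $V^\perp(\xi)$, up to a negligible remainder. Lemma \ref{lem:transverse} gives $\E\varphi(\|x_t^\perp\|)=0$, so $x_t^\perp=0$.

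Let $t_0>0$ and $r_0>\rho^+(t_0,y_0)$, and choose $c$ strictly between these two densities. By \eqref{good}, \eqref{rbar} and Proposition \ref{prop:tubes}, the function $(r-c)_+$ has $\mathfrak m$-integral zero over a neighborhood of $(t_0,y_0m)$. So $(t_0,y_0m,r_0)$ is not in the support of $\mathfrak m$. The same holds if $r_0<\rho^-(t_0,y_0)$. Thus
\[
\rho^-(t,u^\parallel)\le r\le\rho^+(t,u^\parallel)\qquad\mathfrak m\text{-almost everywhere}.
\]
Together with \eqref{oleinik} and \eqref{ode}, this gives, with $a=u^\parallel-y(t)$,
\[
\varphi'(a)\big(1-r-\dot y(t)\big)\le\frac{a\varphi'(a)}{2t}\le\frac{\varphi(a)}t\qquad\mathfrak m\text{-almost everywhere}.
\]
Let $\Phi(t)=\E\varphi(x_t^\parallel-y(t))$. We pass to the limit in Lemma \ref{lem:corrector}. The bounded measurable factor $\dot y(t)$ causes no difficulty, because the time marginal is always Lebesgue measure. We obtain
\[
\Phi(t_2)-\Phi(t_1)\le\int_{t_1}^{t_2}\frac{\Phi(t)}t\,dt,\qquad0<t_1<t_2\le T .
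\]
By Gronwall's inequality, $\Phi(t_2)\le\Phi(t_1)\,t_2/t_1$. Both paths are Lipschitz and start at zero, so $\Phi(t_1)\le Ct_1^2$. Letting $t_1\downarrow0$ gives $\Phi\equiv0$. Hence every limit point is the continuous deterministic path $y(t)m$, which proves the theorem. \qed

\appendix

\section{Tools}\label{sec:tools}

\subsection{Entropy production.}
Let $M$ be a measure on $\Omega$, possibly infinite, with $M(\eta(x)=1)\le1$ for all $x$. For a finite set $\Lambda$ and $\omega\subset\Lambda$, put $M_\Lambda(\omega)=M(\eta\cap\Lambda=\omega)$. This is at most one if $\omega\ne\emptyset$. Define
\begin{gather*}
d_\Lambda(x,y)=\sum_{\omega:\,x\in\omega,\,y\notin\omega}\Big(\sqrt{M_\Lambda(\omega^{x,y})}-\sqrt{M_\Lambda(\omega)}\Big)^2,\qquad D_\Lambda(M)=\sum_{x,y\in\Lambda}p(y-x)\,d_\Lambda(x,y),\\
\beta_\Lambda=\sum_{x\in\Lambda,\,y\notin\Lambda}p(y-x)=\sum_{x\in\Lambda,\,y\notin\Lambda}p(x-y),\qquad g_\varepsilon(\omega)=\varepsilon+\min\{1,M_\Lambda(\omega)\}.
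\end{gather*}
We regard $g_\varepsilon$ as a local function on $\Omega$.

\begin{lemma}\label{lem:production}
For $0<\varepsilon\le2^{-|\Lambda|}$,
\[
\int\LL\log g_\varepsilon\,dM\le-D_\Lambda(M)+C\beta_\Lambda\log(2+|\Lambda|)+C_\Lambda\sqrt\varepsilon ,
\]
where $C$ is universal and $C_\Lambda$ depends only on $|\Lambda|$.
\end{lemma}

\begin{proof}
Consider a jump from $x$ to $y$ inside $\Lambda$, taking $\omega$ to $\omega'$. Since $\log u\le2(\sqrt u-1)$ and $M_\Lambda(\omega)\le g_\varepsilon(\omega)$,
\[
M_\Lambda(\omega)\log\frac{g_\varepsilon(\omega')}{g_\varepsilon(\omega)}\le M_\Lambda(\omega')-M_\Lambda(\omega)-\Big(\sqrt{M_\Lambda(\omega')}-\sqrt{M_\Lambda(\omega)}\Big)^2+2\sqrt\varepsilon .
\]
The sum over $\omega$ of the first difference is $M(\eta(y)=1)-M(\eta(x)=1)$. When these are summed against $p(y-x)$, only boundary terms remain, and they total at most $\beta_\Lambda$.

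Now consider a fixed jump across the boundary, in either direction. It flips one site of $\Lambda$, taking $\omega$ to $\omega'$. Let $w(\omega)$ be the $M$-mass of the configurations with trace $\omega$ in which the jump is allowed. The departure site is occupied, so $\sum_\omega w(\omega)\le1$, and hence $w(\omega)\le g_\varepsilon(\omega)$. Also $\sum_\omega g_\varepsilon(\omega)\le2+|\Lambda|$. By the log-sum inequality,
\[
\sum_\omega w(\omega)\log\frac{g_\varepsilon(\omega')}{g_\varepsilon(\omega)}\le\sum_\omega w(\omega)\log\frac{g_\varepsilon(\omega')}{w(\omega)}\le1+\log(2+|\Lambda|).
\]
These jumps have total rate $2\beta_\Lambda$, and the lemma follows.
\end{proof}

For probability measures the next statement is classical \cite[Chapter VIII]{liggett}. We need it also for infinite $M$.

\begin{proposition}\label{prop:exch}
Let $M$ be translation invariant, with $M(\eta(0)=1)\le1$. Suppose that $\int\LL g\,dM=0$ for all local $g$ which vanish at the empty configuration. Then $M$ is invariant under finite permutations of $\Z^d$.
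\end{proposition}

\begin{proof}
Let $\Lambda$ be a cube of side $n$. Apply the hypothesis to $\log g_\varepsilon-\log g_\varepsilon(\emptyset)$ and let $\varepsilon\downarrow0$ in Lemma \ref{lem:production}. This gives
\[
n^{-d}D_\Lambda(M)\le C\log n\sum_zp(z)\min\{1,|z|/n\}.
\]
Since $\log n\,\min\{1,|z|/n\}\le C\log(2+|z|)$, the right side tends to zero by \eqref{standing} and dominated convergence. By the Cauchy--Schwarz inequality, $d_\Lambda(x,y)$ increases with $\Lambda$. So for $z\in S$ and any finite $\Lambda'\ni0,z$, translation invariance yields $D_\Lambda(M)\ge(1-o(1))n^dp(z)\,d_{\Lambda'}(0,z)$. Hence $d_{\Lambda'}(0,z)=0$. Thus $M$ is invariant under the exchanges of $x$ and $x+z$ with $z\in S$, and these generate all finite permutations.
\end{proof}

\subsection{A concentration inequality.}
For $0<\lambda\le1$ put $a_\lambda=(1-e^{-\lambda})/\lambda$ and $a'_\lambda=(e^\lambda+e^{-\lambda}-2)/\lambda$. Then $a_\lambda=1+O(\lambda)$ and $a_\lambda'=O(\lambda)$. Define
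\begin{equation}\label{Llambda}
\LL_\lambda g(\eta)=a_\lambda\LL g(\eta)+a'_\lambda\sum_y\big[g(\eta\cup\{y\})-g(\eta)\big].
\end{equation}
This is the exclusion process with a slow creation of particles. Let $\mathcal C$ be the class of functions $g$ on $\Omega$ such that $0\le g(\eta\cup\{y\})-g(\eta)\le1$ for all $\eta$ and $y$.

\begin{lemma}\label{lem:conc}
Let $\eta_t$ be the exclusion process started from a product measure with means $\rho(x)$. Let $\tilde\eta_t$ have generator $\LL_\lambda$ and start from the product measure with means $\min\{1,\rho(x)+\lambda\}$. Then, for every local $\Xi\in\mathcal C$ and every $t\ge0$,
\[
\log\E\,e^{\lambda\Xi(\eta_t)}\le\lambda\,\E\,\Xi(\tilde\eta_t).
\]
\end{lemma}

\begin{proof}
Let $u_s=e^{(t-s)\LL_\lambda}\Xi$. In the graphical construction, one extra particle leads to at most one extra particle at later times, so $u_s\in\mathcal C$. The functions $u_s$ and $e^{\lambda u_s}$ have summable single-site oscillations, so both generators act on them by the usual formulas \cite[Theorem I.3.9]{liggett}.

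By convexity on $[-1,0]$ and on $[0,1]$,
\[
e^{\lambda b}-1\le\lambda\big(a_\lambda b+a_\lambda'b_+\big),\qquad|b|\le1 .
\]
For a jump from $x$ to $y$, take $b=u_s(\eta^{x,y})-u_s(\eta)$. Then $|b|\le1$ and $b_+\le u_s(\eta\cup\{y\})-u_s(\eta)$. Since $\sum_xp(y-x)=1$, we obtain
\[
\LL e^{\lambda u_s}\le\lambda e^{\lambda u_s}\LL_\lambda u_s=-\partial_se^{\lambda u_s}.
\]
Hence $\E e^{\lambda\Xi(\eta_t)}\le\E e^{\lambda u_0(\eta_0)}$.

It remains to integrate over $\eta_0$. For $b\in[0,1]$, convexity and Hoeffding's lemma give
\[
\log\big(1+\rho(e^{\lambda b}-1)\big)\le b\log\big(1+\rho(e^\lambda-1)\big)\le\lambda b\min\{1,\rho+\lambda\}.
\]
So integrating $e^{\lambda u_0}$ over one coordinate gives at most $e^{\lambda u'}$, where $u'\in\mathcal C$ is the average of $u_0$ over that coordinate with the increased mean. We repeat this for all coordinates and use the continuity of $u_0$.
\end{proof}

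\subsection{The hydrodynamic limit.}
The following lemma is essentially due to Rezakhanlou \cite{rez91} for finite range, and to Sethuraman and Shahar \cite{ss} for power law jumps. We include the proof because we need general $p$ and the creation term.

Let $g:\R^d\to[0,1]$ be continuous, $c\in[0,1]$, and $N\lambda\to0$. Let $\hat\eta$ have generator $\LL_\lambda$ and start from the product measure with means $g(x/N)$. Let $\eta^c$ have generator $a_\lambda\LL$ and start from $\nu_c$. We couple them by common jump clocks, and by common uniform variables at time zero.

\begin{lemma}\label{lem:hydro}
Suppose that $p$ has a first moment, and let $\rho$ be the entropy solution of $\partial_t\rho+m\cdot\nabla F(\rho)=0$ with datum $g$. For every continuous $\varphi$ with compact support in $[0,\infty)\times\R^d$,
\[
\lim_{N\to\infty}\int N^{-d}\sum_x\varphi(t,x/N)\,\E\big(\hat\eta_{tN}(x)-\eta^c_{tN}(x)\big)_+\,dt=\iint\varphi\,(\rho-c)_+\,du\,dt .
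\]
\end{lemma}

We use DiPerna's uniqueness theorem \cite{diperna}, in the form given in \cite[Chapter VI]{egh}. Suppose that $\mathfrak p_{t,u}$ is a measurable family of probabilities on $[0,1]$ such that, for all $c\in\R$ and all smooth compactly supported $\varphi\ge0$,
\begin{equation}\label{mv}
\iiint\Big[|r-c|\,\partial_t\varphi+\operatorname{sgn}(r-c)\big(F(r)-F(c)\big)\,m\cdot\nabla\varphi\Big]\mathfrak p_{t,u}(dr)\,du\,dt+\int|g-c|\,\varphi(0,u)\,du\ge0 .
\end{equation}
Then $\mathfrak p_{t,u}=\delta_{\rho(t,u)}$ for almost every $(t,u)$.

\begin{proof}
Pass to a subsequence along which the measures $dt\,N^{-d}\sum_x\delta_{x/N}\otimes\mathrm{Law}(\tau_x\hat\eta_{tN},\tau_x\eta^c_{tN})$ converge vaguely, for all $c$ in a countable dense subset of $[0,1]$ containing the given value. Write the limit as $dt\,du\,\mu^c_{t,u}$. Summation by parts and Dynkin's formula for local functions, with errors $O(N^{-1}+\lambda)$, show that almost every $\mu^c_{t,u}$ is translation invariant and invariant for two exclusion processes with common clocks. Its second marginal is $\nu_c$. Its first marginal does not depend on $c$, and by Proposition \ref{prop:exch} it is a mixture $\int\nu_r\,\mathfrak p_{t,u}(dr)$.

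We claim that the two configurations are ordered almost surely under $\mu=\mu^c_{t,u}$. The density of discrepancies is constant in time, and it decreases when a clock rings between two discrepancies of opposite signs. So almost surely no such pair occupies sites $x,x+z$ with $z\in S$. Suppose that opposite discrepancies lie on a path with steps in $S$. Ring the clocks of its edges until the particles of both configurations are packed at its end. The two configurations are then ordered on the path, so at some stage opposite discrepancies were at the two ends of an edge. Such a finite sequence of rings has positive probability, so by invariance this too has $\mu$-probability zero. Finally, $S^+$ contains arbitrarily large cubes. By the mean ergodic theorem, if there is a discrepancy of one sign, then almost surely there is one in every translate of $S^+$. So there is none of the other sign, and the claim follows.

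For a pair $(\eta,\eta')$, a ring of the clock $(x,y)$ removes
\[
J(x,y)=|\eta(x)-\eta'(x)|-|\eta(x)\eta(y)-\eta'(x)\eta'(y)|
\]
discrepancies from $x$, and adds at most this number to $y$. For an ordered pair, $J(x,y)=\pm[\eta(x)(1-\eta(y))-\eta'(x)(1-\eta'(y))]$, with the sign of the order. Taking spatial averages, we see that under $\mu$ the functions $|\eta(0)-\eta'(0)|$, $(\eta(0)-\eta'(0))_+$ and $J(0,z)$ have the same means as $|r-c|$, $(r-c)_+$ and $\operatorname{sgn}(r-c)(F(r)-F(c))$ under $\mathfrak p_{t,u}$.

Now apply Dynkin's formula to $N^{-d}\sum_x\varphi(t,x/N)|\hat\eta_{tN}(x)-\eta^c_{tN}(x)|$ with $\varphi\ge0$. Creation contributes $O(N\lambda)$. Letting $N\to\infty$, and using the first moment of $p$ for dominated convergence, we obtain \eqref{mv} for the chosen values of $c$. It extends to $c\in[0,1]$ by continuity. For other $c$ it coincides with the inequality for $c=0$ or $c=1$. Hence $\mathfrak p_{t,u}=\delta_{\rho(t,u)}$ along every such subsequence, which proves the lemma.
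\end{proof}

\end{document}
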